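# Explicit Runge–Kutta methods of arbitrary order for total variation diminishing and invariant domain preserving schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit strong stability preserving (SSP) Runge–Kutta methods have order at most four. This limits the standard construction of total variation diminishing (TVD) and invariant domain preserving schemes for conservation laws. We show that the limit disappears when the forward Euler step is bounded above and below by multiples of one nonnegative matrix. For every order $p$ we construct an explicit Runge–Kutta method that preserves positivity under this condition, with a step size of at least $c/p$ Euler steps per stage. It uses no downwind operator and no limiting of the time update. The condition holds for minmod MUSCL schemes with Lax–Friedrichs splitting. It also holds for all schemes in Harten's form, and for Zhang–Shu schemes, once a switched viscosity is added. We further prove that the condition cannot be dropped. For general upwind schemes in Harten's form, the largest order is exactly four for the TVD property and exactly five for the maximum principle.

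**Keywords:** Runge–Kutta method, order barrier, strong stability, total variation diminishing, invariant domain, conservation laws

## 1. Introduction

The subject of this paper is the high-order time integration of systems
$$u'=F(u) \tag{1.1}$$
that arise from spatial discretizations of hyperbolic conservation laws. We consider explicit Runge–Kutta (RK) methods with $s$ stages and step size $\tau$:
$$Y_i=u^n+\tau\sum_{j<i}a_{ij}F_j,\qquad F_j=F(Y_j),\qquad 1\le i\le s+1, \tag{1.2}$$
where $a_{s+1,j}=b_j$ and $u^{n+1}=Y_{s+1}$.

Entropy solutions of scalar conservation laws obey a maximum principle, and in one dimension their total variation does not grow. For the Euler equations, density and pressure must stay positive, or the system loses hyperbolicity. Many spatial discretizations retain these properties under a forward Euler step. Examples are the limiter schemes covered by Harten's lemma [7], and the finite volume and discontinuous Galerkin (DG) schemes of Zhang and Shu [21, 22].

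Higher order in time is usually obtained with the SSP methods of Shu and Osher [4, 5, 18], whose stages are convex combinations of Euler steps. Explicit SSP RK methods have order at most four [13, 16]. Moreover, the SSP property is necessary if a method is to inherit strong stability from the Euler step for *all* systems [3]. The established ways to exceed order four therefore alter the form (1.2). They use a second, downwind operator [5, 18], or several time levels [6, 12, 17], or limiters on the fluxes of the time update [1, 14]. See also [20] for DG schemes without SSP time stepping.

Another line of work keeps (1.2) and restricts the class of systems. Higueras [9] obtained strong stability of some non-SSP methods in this way. The work closest to ours is that of Fekete, Ketcheson and Lóczi [2], who studied positivity for upwind limiter schemes. They improved on the SSP step size at orders two and three, and showed that many methods of higher order, including the classical fourth-order one, fail at every Courant number. To our knowledge, it has remained open whether an unaltered explicit RK method of order above four can be TVD, or preserve invariant domains, for nonlinear high-resolution schemes.

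We answer this question with three results.

1. For every $p$ we construct an explicit RK method of order $p$ that preserves positivity under a two-sided bound on the Euler step (Theorems 3.2 and 3.3). The number of stages is polynomial in $p$.
2. We deduce the TVD property, the maximum principle and the preservation of convex invariant domains, under mesh-independent Courant conditions (Theorems 4.1 and 4.4). Some standard schemes are covered as they stand. The others need a viscosity that is independent of the RK method and is inactive in regular regions.
3. We find the exact order barriers for the class studied in [2], where the two-sided bound may fail (Theorem 5.1).

Section 2 introduces the two-sided condition. The methods are constructed and analyzed in Section 3 and applied to conservation laws in Section 4. Section 5 contains the order barriers, and Section 6 closes the paper.

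## 2. A two-sided forward Euler condition

Inequalities between vectors or matrices are understood entrywise. Fix $\tau_0>0$, $\kappa\ge1$ and a matrix $P\ge0$. We say that a pair of vectors $(Y,F)$ satisfies the *two-sided condition* if
$$PY\le Y+\tau_0F\le\kappa PY. \tag{2.1}$$
Neither the methods nor the ratio $\tau/\tau_0$ will depend on $P$ or on the dimension.

The condition passes to smaller steps. Let $0<r\le\tau_0$ and $Q=(1-r/\tau_0)I+(r/\tau_0)P\ge0$. If $Y\ge0$, then (2.1) gives
$$QY\le Y+rF\le\kappa QY. \tag{2.2}$$

**Remark 2.1.** SSP theory uses only $Y+\tau_0F\ge0$. Condition (2.1) says in addition that the Euler step transfers comparable amounts between neighbouring cells at all stages. The right-hand side may be nonlinear or discontinuous, and it need not preserve order.

## 3. Runge–Kutta methods of arbitrary order

The method has two phases. The first is a Picard iteration on a very short interval. It is not a convex combination of Euler steps, and only this phase needs the full condition (2.1). The second completes the step by a variable-step SSP multistep formula, as in [6, 17], whose history consists of stages of the same step. Growing the step size from a short initial substep is also used in [12].

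### 3.1. Positive quadrature on past nodes

We use the $L^1$ Markov inequality of Hille, Szegő and Tamarkin [10]. There is an absolute constant $C_M\ge1$ such that
$$(b-a)\int_a^b|\psi'|\le C_Md^2\int_a^b|\psi| \tag{3.1}$$
for every polynomial $\psi$ of degree at most $d$. Fix $p\ge2$ and put $\delta=1/(27C_Mp^2)$. The following lemma uses a classical duality argument, cf. [19].

**Lemma 3.1.** *Let $a=x_0<\dots<x_n=b$, with all gaps at most $\delta(b-a)$. Let $w(x)=1$, or let $w(x)=e^{x-b}$ and $b-a\le p$. Then there are $w_0,\dots,w_{n-1}\ge0$ such that*
$$\sum_{j=0}^{n-1}w_j\varphi(x_j)=\int_a^b\varphi w\qquad\text{whenever }\deg\varphi\le p.$$

*Proof.* By Farkas' lemma, it suffices to show that $\int_a^b\varphi w\ge0$ whenever $\varphi\ge0$ at $x_0,\dots,x_{n-1}$.

In the first case put $T=1$. In the second, rescale $w$ to $e^{x-a}$ and let $T$ be its Taylor polynomial of degree $2p$ at $a$. For $0\le y\le p$,
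$$\sum_{k>2p}\frac{y^k}{k!}\le\frac1{2p}\sum_{k\ge0}k\frac{y^k}{k!}=\frac{ye^y}{2p}\le\frac{e^y}2 .$$
Thus $T>0$ and $1\le w/T\le2$ on $[a,b]$ in both cases.

The polynomial $\psi=\varphi T$ has degree at most $3p$ and is nonnegative at the left end of each gap. On each gap its negative part $\psi_-$ is therefore bounded by the integral of $|\psi'|$ over that gap. By (3.1),
$$\int_a^b\psi_-\le\delta(b-a)\int_a^b|\psi'|\le\frac13\int_a^b|\psi|.$$
Hence $\int\psi_+\ge2\int\psi_-$, and $\int\varphi w\ge\int\psi_+-2\int\psi_-\ge0$. ∎

### 3.2. The method, its order and its cost

Let $\kappa\ge1$ and $z\ge1$. The number $z$ will be the admissible ratio $\tau/\tau_0$. Put
$$r=\frac\tau z,\qquad\rho=1+\delta,\qquad\varepsilon=\frac1{(2\kappa)^p\,p!},$$
and let $m$ be the least integer with $\rho^{-m}\le\delta$. Set $\xi_0=0$ and $\xi_j=\rho^{-j}$ for $1\le j\le m$. Lemma 3.1 provides $\omega_0,\dots,\omega_m\ge0$ with
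$$\sum_{j=0}^m\omega_j\xi_j^{\,d}=\frac1{d+1},\qquad0\le d\le p. \tag{3.2}$$

**Scheme 1.** Write $u=u^n$.

*First phase.* Let $g_i=\varepsilon\rho^{-i}$, and identify every $Y_{0,i}$ with the single stage $u$. For $k=1,\dots,p$ and $0\le i<(p-k+1)m$, set
$$Y_{k,i}=u+g_ir\Big(\omega_0F(u)+\sum_{j=1}^m\omega_jF(Y_{k-1,i+j})\Big). \tag{3.3}$$

*Second phase.* Put $x_0=0$ and $Z_0=u$. For $1\le n\le m$, put $x_n=g_{m-n}$ and $Z_n=Y_{p,m-n}$. For $n>m$, define
$$x_n=\min\big\{z,\ x_{n-1}+\delta\min(x_{n-1},p/2)\big\}.$$
Let $l$ be the least index with $x_n-x_l\le p$, and set
$$Z_n=e^{x_l-x_n}Z_l+\sum_{j=l}^{n-1}w_{nj}\big(Z_j+rF(Z_j)\big). \tag{3.4}$$
Here $w_{nj}\ge0$ are the weights of Lemma 3.1 for the nodes $x_l,\dots,x_n$ and $w(x)=e^{x-x_n}$. Stop when $x_n=z$, and output this $Z_n$.

We check that the lemma applies in (3.4). Since $x_1\le\delta\rho\varepsilon=\delta x_{m+1}$, all gaps up to $x_n$ are at most $\delta\min(x_n,p/2)$. If $l=0$, the interval has length $x_n$. If $l>0$, its length exceeds $p-\delta p/2\ge p/2$. In both cases the gap condition holds.

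**Theorem 3.2.** *Scheme 1 is an explicit RK method of order at least $p$, whose coefficients depend only on $p$, $\kappa$ and $z$. Its number of stages satisfies*
$$s=O\big(pz+p^4\log p+p^3\log\kappa\big) \tag{3.5}$$
*with an absolute constant.*

*Proof.* We have $\sum_jw_{nj}=1-e^{x_l-x_n}$, so the coefficients of the $Z_j$ in (3.4) sum to one. Successive substitution therefore puts every stage in the form (1.2).

Let $F$ be smooth, and let $y$ solve (1.1) with $y(0)=u$. By (3.2),
$$y(g_ir)=u+g_ir\sum_{j=0}^m\omega_jF\big(y(\xi_jg_ir)\big)+O(\tau^{p+2}).$$
Since $\xi_jg_i=g_{i+j}$ for $j\ge1$, induction on $k$ gives $Y_{k,i}=y(g_ir)+O(\tau^{k+1})$.

For a polynomial $\varphi$ of degree at most $p$,
$$\varphi(x_n)-e^{x_l-x_n}\varphi(x_l)=\int_{x_l}^{x_n}e^{x-x_n}(\varphi+\varphi')\,dx=\sum_{j=l}^{n-1}w_{nj}(\varphi+\varphi')(x_j).$$
Apply this to the Taylor polynomial of $x\mapsto y(xr)$. The exact solution then satisfies (3.4) up to $O(\tau^{p+1})$, and induction on $n$ gives $Z_n=y(x_nr)+O(\tau^{p+1})$. At $x_n=z$ this is order $p$.

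Finally, $m=O(p^2\log p)$, so the first phase has $O(p^4\log p)$ stages. The second phase takes $O(\delta^{-1}\log(p/\varepsilon))=O(p^3\log(p\kappa))$ steps while $x_n<p/2$. It takes $O(z/(\delta p))=O(pz)$ steps afterwards. ∎

### 3.3. Preservation of positivity

The next theorem is purely algebraic. In particular, the vectors $F_j$ may come from limited stage values or from time-dependent operators.

**Theorem 3.3.** *Let $0<\tau\le z\tau_0$ and $u^n\ge0$. Let the vectors $Y_i,F_j$ satisfy the linear relations in (1.2) with the coefficients of Scheme 1. If $(Y_j,F_j)$ satisfies (2.1) for every $j<i$, then*
$$Y_i\ge\eta\,u^n,\qquad\eta=\frac{e^{-z}}{2^p\,p!}.$$

*Proof.* Since $r\le\tau_0$, we may use (2.2) at every earlier stage already known to be nonnegative. Define
$$S_k(x)=\sum_{d=0}^kx^dQ^du,\qquad\mu_k=\frac1{2^kk!}.$$
For $x\ge0$ we have $S_k(x)=u+xQS_{k-1}(x)\ge S_{k-1}(x)\ge0$. We claim that in the first phase
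$$\mu_kS_k(g_i)\le Y_{k,i}\le\kappa^kS_k(g_i). \tag{3.6}$$

This is clear for $k=0$. Let $k\ge1$ and $x=g_i\le\varepsilon$. Denote the inputs of (3.3) by $W_0=u$ and $W_j=Y_{k-1,i+j}$, and their Euler steps of size $r$ by $E_j$. With $\bar W=\sum_j\omega_jW_j$ and $\bar E=\sum_j\omega_jE_j$, formulas (3.3) and (2.2) give
$$Y_{k,i}=u+x(\bar E-\bar W),\qquad Q\bar W\le\bar E\le\kappa Q\bar W. \tag{3.7}$$
The induction hypothesis bounds $W_j$ between $\mu_{k-1}S_{k-1}(x\xi_j)$ and $\kappa^{k-1}S_{k-1}(x\xi_j)$, also for $j=0$. By (3.2),
$$\sum_j\omega_jS_{k-1}(x\xi_j)=\sum_{d=0}^{k-1}\frac{x^dQ^du}{d+1}.$$
Since $\mu_{k-1}/k=2\mu_k$, it follows that
$$2\mu_kS_{k-1}(x)\le\bar W\le\kappa^{k-1}S_{k-1}(x).$$
Inserting this in (3.7) gives
$$Y_{k,i}\le u+\kappa^kxQS_{k-1}(x)\le\kappa^kS_k(x)$$
and, because $2\mu_k\le1$,
$$Y_{k,i}\ge u+2\mu_kxQS_{k-1}(x)-\varepsilon\kappa^{k-1}S_k(x)\ge(2\mu_k-\varepsilon\kappa^{k-1})S_k(x).$$
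As $\varepsilon\kappa^{k-1}\le\mu_p\le\mu_k$, this proves (3.6). In particular $Y_{k,i}\ge\mu_pu$.

In the second phase all Euler steps in (3.4) are nonnegative, so $Z_n\ge e^{x_l-x_n}Z_l$. Induction gives $Z_n\ge\mu_pe^{-x_n}u\ge\eta u$. ∎

**Remark 3.1.** For $z\ge p^3\log p+p^2\log\kappa$, (3.5) gives $z/s\ge c/p$ with an absolute constant $c>0$. The admissible step per function evaluation is thus at least $c\tau_0/p$, whatever the value of $\kappa$.

## 4. Application to conservation laws

### 4.1. TVD schemes

On a periodic grid with mesh size $h$ and at least three cells, put $\Delta_{k+1/2}=u_{k+1}-u_k$. Consider a scheme in Harten's form [7]:
$$u_k'=D_{k+1/2}\Delta_{k+1/2}-C_{k-1/2}\Delta_{k-1/2}. \tag{4.1}$$
The coefficients may depend on the state in any way. We assume that there are $\kappa\ge2$ and $C_*,D_*\ge0$, not both zero, such that
$$C_*\le C_{k+1/2}\le\kappa C_*,\qquad D_*\le D_{k+1/2}\le\kappa D_*. \tag{4.2}$$
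These bounds are required only for states with values in $[\min u^n,\max u^n]$.

**Theorem 4.1.** *Assume (4.2), and put $\tau_0=1/(2\kappa(C_*+D_*))$. If $\tau\le z\tau_0$, then the stages and the output of Scheme 1 satisfy*
$$\min u^n\le Y_i\le\max u^n,\qquad \mathrm{TV}(Y_i)\le \mathrm{TV}(u^n).$$

*Proof.* Freeze the coefficients at stage $j$, so that $F_j=B_jY_j$ with a matrix $B_j$ whose rows sum to zero. The differences obey
$$\Delta_{k+1/2}'=C_{k-1/2}\Delta_{k-1/2}-(C_{k+1/2}+D_{k+1/2})\Delta_{k+1/2}+D_{k+3/2}\Delta_{k+3/2}.$$
The matrix $\tilde B_j$ of this system has columns summing to zero. Let $P$ be the cyclic tridiagonal matrix with entries $\tau_0C_*$, $1/2$, $\tau_0D_*$. If (4.2) holds at stage $j$, then
$$P\le I+\tau_0B_j\le\kappa P,\qquad P\le I+\tau_0\tilde B_j\le\kappa P. \tag{4.3}$$

Define $M_i=I+\tau\sum_{j<i}a_{ij}B_jM_j$, and define $\tilde M_i$ in the same way from the $\tilde B_j$. Then $Y_i=M_iu^n$ and $\Delta Y_i=\tilde M_i\,\Delta u^n$. The rows of $M_i$ and the columns of $\tilde M_i$ sum to one. It therefore suffices to prove $M_i\ge0$ and $\tilde M_i\ge0$.

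Suppose this holds for all $j<i$. Then these $Y_j$ take values in $[\min u^n,\max u^n]$, so (4.3) holds. Each column $Y$ of $M_j$ is nonnegative, so $(Y,B_jY)$ satisfies (2.1). Theorem 3.3, applied column by column, gives $M_i\ge0$. The same argument gives $\tilde M_i\ge0$. ∎

**Example 4.1 (MUSCL schemes).** Consider $u_t+f(u)_x=0$ with $|f'|\le a$ on the range of the data. Take $\alpha>a$, put $f^\pm(u)=(f(u)\pm\alpha u)/2$, and use the numerical flux
$$f^+(u_k+\sigma_k/2)+f^-(u_{k+1}-\sigma_{k+1}/2).$$
Let the slope $\sigma_k$ lie between $0$ and $\vartheta\Delta_{k-1/2}$, and between $0$ and $\vartheta\Delta_{k+1/2}$, where $1\le\vartheta<2$. The minmod and generalized minmod limiters have this property.

The arguments of $f^+$ at the two faces of cell $k$ differ by $\Delta_{k-1/2}+(\sigma_k-\sigma_{k-1})/2$. This equals $\Delta_{k-1/2}$ times a factor in $[1-\vartheta/2,1+\vartheta/2]$. The same holds for $f^-$ and $\Delta_{k+1/2}$. The mean value theorem gives (4.2) with
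$$C_*=D_*=\frac{(\alpha-a)(2-\vartheta)}{4h},\qquad\kappa=\frac{(\alpha+a)(2+\vartheta)}{(\alpha-a)(2-\vartheta)}.$$
Thus this scheme, without modification, admits explicit TVD RK methods of every order. So does the upwind version when $f'$ is bounded below by a positive constant; there $D_*=0$.

Other fluxes and limiters may give coefficients that vanish. They are covered by a switched viscosity, a device that goes back to [8]. Call cell $k$ *regular* if $\Delta_{k+1/2}=\lambda\Delta_{k-1/2}$ for some $\lambda\in[1/2,2]$.

**Proposition 4.2.** *Suppose only that the coefficients in (4.1) lie in $[0,\Lambda]$. Add to the right-hand side the conservative term*
$$\Lambda\big(\chi_{k+1/2}\Delta_{k+1/2}-\chi_{k-1/2}\Delta_{k-1/2}\big),$$
*where $0\le\chi\le1$, and $\chi=1$ on both faces of every irregular cell. The resulting scheme can be written in the form (4.1) so that (4.2) holds with $C_*=D_*=\Lambda/2$ and $\kappa=6$.*

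*Proof.* In an irregular cell both new coefficients lie in $[\Lambda,2\Lambda]$. In a regular cell, add also $\Lambda\min(1,\lambda)$ to $C_{k-1/2}$ and $\Lambda\min(1,1/\lambda)$ to $D_{k+1/2}$. These two additions cancel in (4.1), and both coefficients then lie in $[\Lambda/2,3\Lambda]$. ∎

**Remark 4.1.** Let $\Lambda=O(1/h)$, and take $\chi=0$ on all other faces. In an irregular cell, $|\Delta_{k\pm1/2}|\le2|\Delta_{k+1/2}-\Delta_{k-1/2}|$. On averages of a $C^2$ function the added flux is therefore $O(h^2)$. For small $h$ it vanishes away from critical points.

### 4.2. Invariant domain preserving schemes

Consider a system $u_t+\nabla\cdot f(u)=0$ on a periodic domain, and a convex set $G$ that is open or closed. Let $\mathcal A$ be the set of affine functions that are nonnegative on $G$. Suppose each cell $K$ of the mesh has at most $N$ neighbours $K'$, with $|K'|\ge\sigma|K|$ for some $\sigma\in(0,1]$.

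In a finite volume or DG scheme of any degree, the cell averages satisfy
$$\bar u_K'=L_K:=-\frac1{|K|}\sum_{e\subset\partial K}\sum_\nu\omega_{e\nu}\,\hat f(u^-,u^+,n).$$
Here $u^-$ and $u^+$ are the inner and outer traces at the quadrature nodes of the flat face $e$. The weights are positive and sum to $|e|$. For $\ell\in\mathcal A$ write $v_K=\ell(\bar u_K)$. We need
$$\tfrac12v_K\le\ell(\bar u_K+\tau_0L_K)\le v_K+\sum_{K'}v_{K'}\qquad\text{for all }\ell\in\mathcal A. \tag{4.4}$$

The Zhang–Shu limiter [21, 22] preserves averages. It makes $\bar u_K$ a convex combination of point values in $G$, in which each inner trace has weight at least $1/B$, for a constant $B$. Consequently
$$0\le\ell(u^-)\le Bv_K. \tag{4.5}$$

**Lemma 4.3.** *Assume (4.5) and $2\tau_0\alpha B|\partial K|\le|K|$ for all $K$. Then (4.4) holds in each of the following cases.*

1. *The equation is scalar, $G=[a,b]$, and $\hat f$ is consistent, monotone and $\alpha$-Lipschitz in each trace.*
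2. *$\hat f$ is the Lax–Friedrichs flux with local coefficient $\alpha_e\le\alpha$, and $u\pm f(u)\cdot n/\alpha_e\in\overline G$ for both traces $u$.*

*Proof.* Let $\ell_0$ be the linear part of $\ell$. In case 2,
$$\ell_0(\hat f)=\frac{\alpha_e}2\Big[\ell\Big(u^-+\frac{f(u^-)\cdot n}{\alpha_e}\Big)-\ell\Big(u^+-\frac{f(u^+)\cdot n}{\alpha_e}\Big)\Big].$$
The two numbers $\ell(u\pm f(u)\cdot n/\alpha_e)$ are nonnegative and sum to $2\ell(u)$. Hence
$$-\alpha\ell(u^+)\le\ell_0(\hat f)\le\alpha\ell(u^-).$$

In case 1 it suffices to treat $\ell=u-a$ and $\ell=b-u$. Subtracting $f(a)\cdot n$, respectively $f(b)\cdot n$, from $\hat f$ does not change $L_K$. After this subtraction the same bounds follow from monotonicity and the Lipschitz condition.

Summing over the faces and using (4.5) gives (4.4). ∎

For the Euler equations of an ideal gas, let $G$ be the set of states with positive density and pressure. Case 2 then holds when $\alpha_e$ bounds the normal wave speeds of both traces [15, 22].

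Fix $M\ge1$. Call two neighbours *balanced* if
$$\bar u_K+\frac{\bar u_K-\bar u_{K'}}M\in\overline G\qquad\text{and}\qquad\bar u_{K'}+\frac{\bar u_{K'}-\bar u_K}M\in\overline G.$$
Let $\chi_{KK'}=\chi_{K'K}\in[0,1]$ equal one on unbalanced pairs. We use the conservative scheme
$$\bar u_K'=L_K+\frac1{\tau_0}\sum_{K'}\gamma_{KK'}\chi_{KK'}(\bar u_{K'}-\bar u_K),\qquad\gamma_{KK'}=\frac{\min(|K|,|K'|)}{4N|K|}. \tag{4.6}$$
The equations for the other degrees of freedom are unchanged.

**Theorem 4.4.** *Apply Scheme 1 to (4.6), with $\kappa=16N(M+1)/\sigma$ and $\tau\le z\tau_0$. Assume that (4.4) holds at every stage whose averages lie in $G$. If the averages of $u^n$ lie in $G$, then so do those of all stages and of $u^{n+1}$.*

*Proof.* Consider a stage with averages in $G$, and fix $\ell\in\mathcal A$. Let $E_K$ be the value of $\ell$ after an Euler step of size $\tau_0$ for (4.6). Since $\sigma/(4N)\le\gamma_{KK'}\le1/(4N)$, (4.4) gives
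$$\frac{v_K}8+\sum_{K'}\Big(\frac{v_K}{8N}+\frac{\sigma}{4N}\chi_{KK'}v_{K'}\Big)\le E_K\le2\Big(v_K+\sum_{K'}v_{K'}\Big).$$
A balanced pair has $v_{K'}\le(M+1)v_K$, and an unbalanced pair has $\chi_{KK'}=1$. In both cases the term in the sum on the left is at least $\theta v_{K'}$, where $\theta=\sigma/(8N(M+1))$. Hence (2.1) holds with
$$(Pv)_K=\theta\Big(v_K+\sum_{K'}v_{K'}\Big),\qquad\kappa=\frac2\theta.$$

Suppose all stages before the $i$-th have averages in $G$. The vectors $v$ satisfy the linear relations in (1.2), because $\ell$ is affine and the limiter preserves averages. Theorem 3.3 gives $\ell(\bar Y_{i,K})\ge\eta\,\ell(\bar u^n_K)$ for all $K$ and all $\ell\in\mathcal A$.

A closed $G$ is the intersection of the sets $\{\ell\ge0\}$. An open $G$ is the intersection of the sets $\{\ell>0\}$ over $\ell\in\mathcal A\setminus\{0\}$. In either case $\bar Y_{i,K}\in G$, and induction completes the proof. ∎

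For scalar equations, Lemma 4.3 verifies the hypothesis from the data alone. For the Euler equations, $\alpha$ must bound the wave speeds at all stages, as it must for SSP methods.

The added viscosity respects the order of consistency, even when a scalar solution touches its bounds.

**Proposition 4.5.** *Let the meshes be quasi-uniform and shape regular, and take $\chi=0$ on balanced pairs. Evaluate $\chi$ on the averages of a periodic function $w$.*

1. *If $w$ is continuous with values in the interior of $G$, then $\chi\equiv0$ for small $h$.*
2. *If $G=[a,b]$ and $w\in C^{q+1}$ has values in $G$, then $\chi_{KK'}(\bar w_{K'}-\bar w_K)=O(h^{q+1})$. This holds for all $M$ above a constant that depends only on $q$, the dimension and the mesh regularity.*

*Proof.* The first statement follows from uniform continuity and compactness.

For the second, consider an unbalanced pair. After interchanging the cells if necessary, $v_{K'}>(M+1)v_K$ for $\ell=u-a$ or $\ell=b-u$. Let $T$ be a Taylor polynomial of $\ell(w)$ of degree $q$ at a point of $K$. By equivalence of norms, the mean of $|T|$ over $K'$ is at most a constant $M_0$ times its mean over $K$. Since $\ell(w)\ge0$, this gives
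$$v_{K'}\le M_0v_K+O(h^{q+1}).$$
If $M+1\ge2M_0$, it follows that $0\le v_K\le v_{K'}=O(h^{q+1})$. ∎

## 5. Order barriers without the two-sided condition

We now remove the lower bound in (4.2) and consider the class studied in [2]:
$$u_k'=q_k(u)\,(u_{k-1}-u_k),\qquad0\le q_k\le1, \tag{5.1}$$
on periodic grids. We say that a method has a property *on this class* if, for some $\gamma>0$, it has that property for all $\tau\le\gamma$, all grids, all data and all smooth $q_k$. Every method of positive SSP coefficient is TVD on this class, and so order four is attained. The next scheme gains one order for the maximum principle.

**Scheme 2.** Let $\Phi_t$ be Ketcheson's ten-stage fourth-order method, whose SSP coefficient is $6$ [11]. Let $\zeta_i$ and $\beta_i$ be the nodes and weights of the three-point Gauss rule on $[0,1]$. Set
$$u^{n+1}=u^n+\tau\sum_{i=1}^3\beta_iF\big(\Phi_{\zeta_i\tau}(u^n)\big).$$
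This explicit RK method has order five, since $\Phi$ has local error $O(\tau^5)$ and the Gauss rule has local error $O(\tau^7)$.

**Theorem 5.1.** *On the class (5.1), the largest order of an explicit RK method is four for the TVD property and five for the maximum principle. Scheme 2 satisfies the maximum principle for $\tau\le2/5$.*

*Proof.* **Step 1: Scheme 2.** The class is invariant under shifts and sign changes of $u$, so it suffices to prove positivity. Let $u=u^n\ge0$, and consider $\Phi_t$ with $t\le2/5$.

Let $\mathcal K$ be its extended $11\times11$ Butcher matrix, which includes the output row. The SSP coefficient being $6$ means [4] that
$$R=6\mathcal K(I+6\mathcal K)^{-1}\ge0,\qquad v=(I+6\mathcal K)^{-1}\mathbf1\ge0.$$
Collect the stage values and the output in cell $k$ in a vector $y_k$, and the corresponding right-hand sides in $F_k$. With $\lambda=t/6\le1/15$,
$$y_k=u_kv+R(y_k+\lambda F_k).$$
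Induction over the stages gives $y_k\ge0$ and $-y_k\le F_k\le y_{k-1}$. Hence $Ry_k\le(1-\lambda)^{-1}y_k$. Since $6\mathcal K=R+\dots+R^{10}$ and $(15/14)^{10}<2$,
$$t\mathcal Ky_k\le\big((1-\lambda)^{-10}-1\big)y_k\le y_k.$$
Therefore
$$y_k=u_k\mathbf1+t\mathcal KF_k\le u_k\mathbf1+t\mathcal Ky_{k-1}\le u_k\mathbf1+y_{k-1}.$$
By (5.1), every entry of $F_k$ is at least $-u_k$. Scheme 2 thus gives $u_k^{n+1}\ge(1-\tau)u_k\ge0$.

**Step 2: test problems.** Let $(A,b)$ be any explicit method. Merge stages with equal rows and delete stages that do not influence the output. We may then assume that the rows of $A$ are distinct, and that every stage $j$ ends a *chain* $i_1>\dots>i_n=j$ with $b_{i_1}a_{i_1i_2}\cdots a_{i_{n-1}i_n}\ne0$. The *depth* of $j$ is the least length $n$ of such a chain.

Use the cells $-3,\dots,s+1$, with data $u_{-3}=0$, $u_{-2}=u_{-1}=1$, and $u_k=2$ for $k\ge0$. Put $q_{-3}=q_{-1}=q_{s+1}=0$. Choose a small vector $g>0$ for which the numbers $y_j=1-\tau(Ag)_j$ are distinct. Choose $q_{-2}$ as a smooth function of $u_{-2}$ with $q_{-2}(y_j)=g_j/y_j$. Then $u_{-2}=y_j$ at stage $j$.

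By taking the remaining $q_k$ to be functions of $u_{-2}$, we can prescribe their values in $[0,1]$ independently at every stage. Below, all values not mentioned are zero.

Put $w_k=2-u_k$. The maximum principle requires $w_k\ge0$ after the step. The TVD property requires $u_{-3},\dots,u_{s+1}$ to remain nondecreasing, which also implies $w_k\ge0$.

**Step 3: signs and depths.** Given a chain, set $q_{n-l}=1$ at stage $i_l$ for $1\le l\le n$. The output is
$$w_{n-1}=\tau^nb_{i_1}a_{i_1i_2}\cdots a_{i_{n-1}i_n}.$$
Under either property all chain products are therefore positive, and so $A\ge0$ and $b\ge0$. For distinct abscissas this is shown in [2].

Suppose a stage $j$ has depth two, so that $b_j=0$ and $b_ia_{ij}>0$ for some $i$. Set $q_0=1$ at stage $j$ and $q_1=1$ at stage $i$. The output has $w_0=0$ and $w_1=\tau^2b_ia_{ij}>0$, which violates the TVD property. A TVD method therefore has $b>0$.

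Suppose a stage $l$ has depth three. Then $b_ia_{ij}a_{jl}>0$ for some $i$ and $j$, with $b_j=a_{il}=0$. Set $q_0=1$ at stage $l$, and $q_1=1$ at stages $j$ and $i$. The right-hand side for $w_1$ equals $\tau a_{jl}$ at stage $j$ and $-\tau^2a_{ij}a_{jl}$ at stage $i$. The output is
$$w_1=-\tau^3b_ia_{ij}a_{jl}<0.$$
Under the maximum principle all depths are therefore at most two, that is, $b+A^Tb>0$.

**Step 4: order conditions.** We extend the argument of [13, 16]. Put $c=A\mathbf1$ and $d=Ac-c^2/2$, with powers taken entrywise. At the first stage with $c_j\ne0$ we have $(Ac)_j=0$, so $d\ne0$. The conditions of orders five and six give, respectively,
$$b^Td^2=\frac1{20}-\frac1{10}+\frac1{20}=0,\qquad b^TAd^2=\frac1{120}-\frac1{60}+\frac1{120}=0.$$
The first identity is impossible if $b>0$. The two together are impossible if $b+A^Tb>0$. This proves both upper bounds. ∎

## 6. Concluding remarks

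The fourth-order barrier for TVD and bound-preserving RK methods depends on allowing the transfer coefficients of the Euler step to vanish. When they are bounded above and below, explicit RK methods of every order preserve the total variation bound, the maximum principle and convex invariant domains. When they may vanish, the barriers for upwind schemes are four for the TVD property and five for the maximum principle.

Two limitations should be stated. Order is meant in the classical sense, for smooth right-hand sides, as it is for SSP methods; Remark 4.1 and Proposition 4.5 are consistency statements, not convergence estimates. Also, Scheme 1 has too many stages for practical use, and we report no computations. It would be useful to optimize methods of orders five to eight under (2.1) for small $\kappa$, and to determine the best step size per stage as a function of $p$.
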